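\documentclass{amsart}

\usepackage{fullpage}
\usepackage{amssymb}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ord}{ord}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{notation}[equation]{Notation}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fU}{\mathfrak U}
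\newcommand{\fw}{\mathfrak w}
\newcommand{\tw}{\Z_p\langle 1\rangle}
\newcommand{\ab}{\mathrm{ab}}

\title[Decomposition groups, restricted ramification, $p$-adic logarithms]{Decomposition groups, restricted ramification, and $p$-adic logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime number, $k$ a number field, and $S$ a finite set of primes of $k$
containing those above $p$. We study when the maximal pro-$p$ extension of $k$ unramified outside $S$
realizes the maximal pro-$p$ extension of the completion $k_v$ at a prime $v$ above $p$.
If $k$ contains the $p$-th roots of unity then the answer is due to Kuz'min and Wingberg.
We give the answer for every $k$ with $r_2\ge1$ complex places: it is affirmative if and only if
$v$ decomposes into at least $[k_v:\Q_p]/r_2$ primes. We also give a complete answer for $k=\Q$, and show
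that for a real quadratic field a decomposition group can be neither open nor equal to the local group.
The main tool is the theorem of Waldschmidt and Masser on matrices of $p$-adic logarithms.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field with $r_2$ complex places, $p$ an odd prime number, and $S$ a finite set of
finite primes of $k$ that includes all primes above $p$. We denote by $k_S(p)$ the maximal pro-$p$
extension of $k$ that is unramified outside $S$, and by $G_S(p)$ its Galois group over $k$. For $v$ in $S$ we let
$k_v(p)$ be the maximal pro-$p$ extension of the completion $k_v$. The choice of a prime of $k_S(p)$
above $v$ gives a homomorphism
\begin{equation}\label{localmap}
 \Gal(k_v(p)/k_v) \to G_S(p)
\,,
\end{equation}
whose image is the decomposition group $D_v$. The index $g_v$ of $D_v$ counts the primes of $k_S(p)$
above $v$, and is either a power of $p$ or infinite.

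We say that $k_S(p)$ \emph{realizes} $k_v(p)$ if~\eqref{localmap} is injective. This means that every
finite Galois $p$-extension of $k_v$ is contained in a completion of a finite Galois $p$-extension of $k$
that is unramified outside $S$. Deciding when this happens is one of the basic problems about $G_S(p)$
(see \cite[Chapter~X]{NSW}). Theorems of Grunwald--Wang type produce such global extensions, but only by
allowing additional ramification.

If $k$ contains the group $\mu_p$ of $p$-th roots of unity, then the problem was solved by
Kuz'min~\cite{Kuz75} and Wingberg~\cite{Win89} (see also \cite[\S10.9]{NSW}). In that case either $k_S(p)$ realizes
$k_v(p)$ for all $v$ in $S$, or some prime in $S$ does not decompose at all, and $G_S(p)$ is then a free
product of the local groups at the other primes and a free pro-$p$ group. Results on the structure of $G_S(p)$ for
certain fields without $\mu_p$ can be found in~\cite{Win91}. For arbitrary $k$, Schmidt~\cite{Sch10} proved
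that~\eqref{localmap} becomes injective after a suitably chosen finite set of primes is added to $S$.
Chenevier and Clozel~\cite{CC09} treated the analogous problem for the full Galois group when $k=\Q$ and
$S$ contains at least two primes, but injectivity does not pass to maximal pro-$p$ quotients. Nor can
one simply adjoin $\mu_p$, because $k_S(p)(\mu_p)$ is in general a very small subfield of $k(\mu_p)_S(p)$.
As far as we know, no general criterion was available for a given $S$ when $k$ does not contain $\mu_p$.

Our first main result provides one for all number fields that are not totally real. Part~(1) is
elementary and is included for completeness. The essential statement is part~(2).

\begin{theorem}\label{maintheorem}
Let $k$ be a number field with $r_2\ge1$ complex places, $p$ an odd prime number, and $S$ a finite set of finite primes
of $k$ containing the primes above $p$. Then for $v$ in $S$ we have the following.
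\begin{enumerate}
\item If $v$ does not lie above $p$, then $k_S(p)$ realizes $k_v(p)$.
\item If $v$ lies above $p$ and $g_v$ is infinite, then $k_S(p)$ realizes $k_v(p)$.
\item If $v$ lies above $p$ and $g_v$ is finite, then $g_v r_2\le[k_v:\Q_p]$, with equality
if and only if $k_S(p)$ realizes $k_v(p)$.
\end{enumerate}
Thus, for $v$ above $p$, the field $k_S(p)$ realizes $k_v(p)$ if and only if
\begin{equation}\label{criterion}
 g_v\, r_2 \ge [k_v:\Q_p]
\,.
\end{equation}
\end{theorem}

Condition~\eqref{criterion} can be tested by a finite computation. Indeed, $g_v>1$ if and only if $v$ splits in
some cyclic extension of degree $p$ that is unramified outside $S$, and passing to such an extension
divides $g_v$ by $p$. Often no computation, or a single step, is enough.

\begin{corollary}\label{maincor}
In Theorem~\ref{maintheorem}, let $v$ lie above $p$.
\begin{enumerate}
\item If $[k_v:\Q_p]\le r_2$, for example if $k_v=\Q_p$, then $k_S(p)$ realizes $k_v(p)$ for every $S$.
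\item If $k$ is totally imaginary and $[k_v:\Q_p]>r_2$, then $k_S(p)$ realizes $k_v(p)$ if and only if
$v$ splits in a cyclic extension of $k$ of degree $p$ that is unramified outside $S$.
\end{enumerate}
\end{corollary}

For totally real $k$ the left-hand side of~\eqref{criterion} has no meaning when $g_v$ is infinite, and
Theorem~\ref{maintheorem}(2) is in fact false for such fields: it fails for $k=\Q(\sqrt2)$ and $p=3$
(see Example~\ref{realexample}). We do not have a criterion for all totally real fields, but our second
main result settles the case of the rational numbers.

\begin{theorem}\label{Qtheorem}
Let $p$ be an odd prime number and $S$ a finite set of prime numbers containing $p$. Then
$\Q_S(p)$ realizes $\Q_p(p)$ if and only if one of the following holds.
\begin{enumerate}
\item $S$ contains at least two primes that are congruent to $1$ modulo $p$.
\item $S$ contains a prime $q$ with $q\equiv1$ modulo $p^2$ and $p^{(q-1)/p}\equiv1$ modulo $q$.
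\end{enumerate}
\end{theorem}

Let us indicate the method. We replace $\Z_p(1)$ by the module $\tw$ on which the Galois group acts through the
pro-$p$ part of the cyclotomic character. This is a module for $G_S(p)$ whether or not $k$ contains $\mu_p$, and
its cohomology is still described by Kummer theory. The injectivity of~\eqref{localmap} then follows if certain
$S$-units span a subgroup of finite index in certain local multiplicative groups. Over a number field this would be
a statement of the same nature as Leopoldt's conjecture. But if $g_v$ is infinite then we may use all $S$-units of an infinite
extension of $k$ that has a fixed finite extension of $k_v$ as a completion. With infinitely many numbers and only finitely many
embeddings, the theorem of Waldschmidt and Masser reduces the problem to excluding multiplicative relations between
those embeddings. (Transcendence was used in a similar way by Emsalem~\cite{Ems87} to study the primes that split completely in a
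$\Z_p$-extension.) We exclude such relations by means of the complex places in the case of Theorem~\ref{maintheorem},
and of the tamely ramified primes in the case of Theorem~\ref{Qtheorem}.

\begin{remark}
The existence of a complex place is also the hypothesis in the recent work~\cite{anab} on pro-$p$ anabelian geometry.
It is reported in \S2 of loc.\ cit.\ that OpenAI has announced a proof of Leopoldt's conjecture. We make no use of that conjecture.
\end{remark}

The contents of the remaining sections are as follows.
In Section~\ref{cohomology} we collect the standard results that we need, and prove Theorem~\ref{maintheorem}(3).
In Section~\ref{kummer} we discuss Kummer theory for $\tw$, prove Theorem~\ref{maintheorem}(1), and reduce the injectivity
of~\eqref{localmap} to a statement about $S$-units. Section~\ref{logarithms} contains the transcendence argument.
We complete the proofs of Theorem~\ref{maintheorem} and Corollary~\ref{maincor} in Section~\ref{complex}, and prove
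Theorem~\ref{Qtheorem} in Section~\ref{rational}. We end with some examples in Section~\ref{examples}.

\section{Galois cohomology and open decomposition groups}\label{cohomology}

In this section we fix notation, recall some facts from Galois cohomology, and deal with the case where $g_v$ is finite.

\begin{notation}\label{notation}
Throughout, $p$ is an odd prime number, $k\subset\Qbar$ a number field, and $S$ a finite set of finite primes of $k$
containing those above $p$. We let $S_\infty$ be the set of infinite places of $k$, and put $\Omega=k_S(p)$ and $G=G_S(p)$.
For $k\subseteq L\subseteq\Omega$ we put $G_L=\Gal(\Omega/L)$, and for any subfield $M$ of $\Qbar$ we put $\fG_M=\Gal(\Qbar/M)$.
If $F$ is a non-Archimedean local field of characteristic zero, then $\cG_F$ is the Galois group of its maximal pro-$p$ extension.

For a pro-$p$ group $H$ we write $H^i(H)$ for $H^i(H,\F_p)$ and $h^i(H)$ for its dimension, so that $h^1(H)$ is the
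minimal number of generators of $H$. Subgroups of profinite groups are closed, homomorphisms and cocycles on them are
continuous, and generation is meant topologically.

When a prime $v$ of $k$ above $p$ is under consideration, we fix an inclusion $\Qbar\subset\Qpbar$ that induces $v$.
We then write $d=[k_v:\Q_p]$, $\cG=\cG_{k_v}$ and $\Omega_v=\Omega k_v$, and identify $D=D_v$ with $\Gal(\Omega_v/k_v)$.
\end{notation}

We shall use the following well-known statements. For~(1) and~(2) see \cite[\S7.5]{NSW}.
Parts~(3) and~(4) follow from Tate's Euler characteristic formula and the Poitou--Tate sequence
\cite[\S\S8.3, 8.6 and~8.7]{NSW}, together with Neumann's comparison between the cohomology of the full
Galois group with restricted ramification and that of its maximal pro-$p$ quotient \cite[\S10.4]{NSW}.
Part~(5) is class field theory \cite[\S10.3]{NSW}.

\begin{proposition}\label{facts}
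Let $L$ be a finite extension of $k$ inside $\Omega$.
\begin{enumerate}
\item If $F/\Q_p$ is finite, then $\cG_F$ is finitely generated, $h^1(\cG_F)=[F:\Q_p]+1+h^2(\cG_F)$, and
$\cG_F^{\ab}$ has $\Z_p$-rank $[F:\Q_p]+1$. If $\mu_p\not\subset F$ then $\cG_F$ is a free pro-$p$ group.
\item If the residue characteristic of $F$ is not $p$, then the inertia subgroup of $\cG_F$ is isomorphic to $\Z_p$ if
$\mu_p\subset F$, and is trivial otherwise. In the first case $H^2(\cG_F)$ has dimension $1$, and its restriction to any
proper open subgroup is zero.
\item We have $\Omega=L_S(p)$ and $r_2(L)=[L:k]\,r_2$. The group $G_L$ is finitely generated, has cohomological
dimension at most $2$, and satisfies $h^1(G_L)=r_2(L)+1+h^2(G_L)$.
\item If $\Sigma$ is a proper subset of the set of primes of $L$ above $S$, then
$H^2(G_L)\to\bigoplus_{w\in\Sigma}H^2(\cG_{L_w})$ is surjective.
\item For any number field $M$, the elements of $\Hom(\fG_M,\Q_p)$ are unramified outside $p$, and form a space of dimension
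$r_2(M)+1+\delta(M)$. Here the Leopoldt defect $\delta(M)\ge0$ does not decrease when $M$ is enlarged.
\end{enumerate}
\end{proposition}

We also recall that a homomorphism of pro-$p$ groups is an isomorphism if it induces a bijection on $H^1$ and an
injection on $H^2$ \cite[Proposition~1.6.15]{NSW}.

\begin{proposition}\label{openprop}
Let $v$ lie above $p$, and assume that $g_v$ is finite. Then $g_vr_2\le d$, and equality holds if and only if $\cG\to D$ is
an isomorphism.
\end{proposition}

\begin{proof}
We have $D=G_L$ for a field $L$ of degree $g_v$ over $k$, so $r_2(L)=g_vr_2$, and the completion of $L$ inside $\Qpbar$ is $k_v$.
The $\Z_p$-rank of $D^{\ab}$ is at least $g_vr_2+1$ by Proposition~\ref{facts}(5), and at most $d+1$ because $D$ is a quotient
of $\cG$. This gives the inequality. If $\cG\simeq D$ then parts~(1) and~(3) of Proposition~\ref{facts} show that $d=g_vr_2$.

Conversely, assume that $d=g_vr_2$. Then $[L:\Q]\ge2r_2(L)>d$, so $L$ has more than one prime above $p$, and
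$H^2(D)\to H^2(\cG)$ is surjective by Proposition~\ref{facts}(4). The map $H^1(D)\to H^1(\cG)$ is injective. Therefore
\begin{equation*}
 h^2(D)=h^1(D)-d-1\le h^1(\cG)-d-1=h^2(\cG)\le h^2(D)
\,,
\end{equation*}
both maps are bijective, and $\cG\to D$ is an isomorphism.
\end{proof}

This proves part~(3) of Theorem~\ref{maintheorem}.

\section{Twisted Kummer theory}\label{kummer}

In this section $k$ is any number field. We prove Theorem~\ref{maintheorem}(1), and give a sufficient condition for the injectivity
of~\eqref{localmap} in terms of $S$-units.

Write the $p$-adic cyclotomic character as $\omega\kappa$, where $\omega$ has values in $\mu_{p-1}$ and $\kappa$ has values
in $1+p\Z_p$. We let $\tw$ be $\Z_p$ with the Galois action given by $\kappa$. This is the modified Tate twist of index~$1$
in the notation of de~Jeu and Navilarekallu~\cite{dJN}, and as in their paper it serves to avoid adjoining roots of unity to the base field.
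Since $\kappa$ cuts out the cyclotomic $\Z_p$-extension, $\tw$ is a $G$-module.

For a field $M$ containing $k$ we write $M'=M(\mu_p)$, and let $A(M)$ be the part of the $p$-adic completion
$\varprojlim_n M'^\times/(M'^\times)^{p^n}$ on which $\Gal(M'/M)$ acts through $\omega$. Over $M'$ we identify
$\tw$ with $\Z_p(1)$ using a fixed basis of the latter. Because $[M':M]$ is prime to $p$, restriction to $M'$ and Kummer theory give isomorphisms
\begin{equation}\label{kummeriso}
 A(M)\simeq H^1(M,\tw)\qquad\text{and}\qquad A(M)/p\simeq H^1(M,\F_p)
\,,
\end{equation}
compatible with each other and with extensions of $M$.

Put $\Delta=\Gal(k'/k)$ and $e=(\#\Delta)^{-1}\sum_{\delta\in\Delta}\omega(\delta)^{-1}\delta$ in $\Z_p[\Delta]$.
For every field $L$ with $k\subseteq L\subseteq\Omega$ we have $\Gal(L'/L)=\Delta$. We let $U(L)$ be the group of $S$-units of $L'$,
that is, of elements that are units at all finite primes not above $S$, and put
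$E(L)=e\,(U(L)\otimes\Z_p)$. There is a natural map $E(L)\to A(L)$.

\begin{lemma}\label{kummerlemma}
Let $L$ be a finite extension of $k$ inside $\Omega$.
\begin{enumerate}
\item The class in $H^1(L,\tw)$ of any element of $E(L)$ is inflated from $H^1(G_L,\tw)$.
\item Let $w$ be a prime of $L$ that lies above $S$ but not above $p$, with $\mu_p\subset L_w$. Then $E(L)$ contains an element
whose class $c_w$ is non-zero on the inertia groups at $w$, and zero on the inertia groups at all other primes not above $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cocycle $c$ that represents such a class defines a homomorphism $(c,\kappa)$ from $\fG_L$ to the pro-$p$ group
$\Z_p\rtimes(1+p\Z_p)$. It is unramified outside $S$, because this holds for $L'/L$ and for the extension of $L'$ generated
by the $p$-power roots of its $S$-units. Hence it factors through $G_L$, which proves~(1).

For~(2), note that $w$ splits completely in $L'$. Let $w'$ be a prime of $L'$ above $w$, and $u$ a generator of a positive power of $w'$.
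Then $eu$ has non-zero valuation at $w'$, and valuation zero at every prime not above $w$. On an inertia group at a prime not above $p$,
the Kummer cocycle of an element is its valuation times the tame character, so $eu$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}(1)]
The prime $v$ is unramified and finitely decomposed in the cyclotomic $\Z_p$-extension of $k$, so the kernel of~\eqref{localmap}
lies in the inertia group. If $\mu_p\not\subset k_v$ then that group is trivial. Otherwise it is isomorphic to $\Z_p$,
and its image in $G$ is infinite by Lemma~\ref{kummerlemma}.
\end{proof}

From now on $v$ lies above $p$. For a finite extension $F$ of $k_v$ inside $\Omega_v$ we put
\begin{equation*}
 D_F=\Gal(\Omega_v/F)\subseteq D\qquad\text{and}\qquad Z_F=\Omega\cap F
\,.
\end{equation*}
Then $Z_F$ is the fixed field of $D_F$ in $\Omega$, and $F=Z_F\Q_p$. Note that $Z_F/k$ is infinite if $g_v$ is.

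\begin{definition}
We call $F$ \emph{saturated} if the map $E(Z_F)\to A(F)$ induced by the inclusion $Z_F'\subset F'$ has finite cokernel.
\end{definition}

\begin{proposition}\label{satprop}
If every finite extension $F$ of $k_v$ inside $\Omega_v$ is saturated, then $\Omega$ realizes $k_v(p)$.
\end{proposition}

\begin{proof}
The kernel $N$ of~\eqref{localmap} is the intersection of the groups $\cG_F$ for such $F$. Suppose that $N$ is non-trivial. Then there is
a non-zero homomorphism $N\to\F_p$, and it extends to some $\cG_F$. By~\eqref{kummeriso} the extension lifts to a class $c$ in
$H^1(F,\tw)$. This group equals $H^1(\cG_F,\tw)$, as one sees as in the proof of Lemma~\ref{kummerlemma}(1).
Since $N$ acts trivially on $\tw$, the restriction of $c$ to $N$ is a homomorphism $N\to\Z_p$, and it is non-zero.

On the other hand, $F$ is saturated, so $p^ac$ comes from $E(L)$ for some $a\ge0$ and some finite extension $L$ of $k$ inside $Z_F$.
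By Lemma~\ref{kummerlemma}(1), $p^ac$ is then pulled back along $\cG_F\to G_L$, hence vanishes on $N$. As $\Z_p$ is
torsion-free this is a contradiction.
\end{proof}

\section{$p$-adic logarithms and $S$-units}\label{logarithms}

In this section we show that $F$ is saturated if $Z_F$ has enough places of a certain kind. The field $k$ is still arbitrary.

Let $\log$ be the $p$-adic logarithm on $\C_p^\times$ with $\log p=0$, and let $\cL\subset\C_p$ be the $\Q$-vector space of the
logarithms of those elements of $\Qbar$ that are units in $\Qpbar$. The next result is due to Waldschmidt~\cite{Wal81} and relies on a zero
estimate of Masser~\cite{Mas81}. See~\cite{Das23} for this formulation and an exposition.

\begin{theorem}[Waldschmidt--Masser]\label{WM}
Let $M$ be an $m\times n$ matrix with entries in $\cL$, of rank less than $mn/(m+n)$. Then there are $P$ in $\GL_m(\Q)$ and
$Q$ in $\GL_n(\Q)$ such that $PMQ$ contains an $m'\times n'$ block of zeroes with $m'/m+n'/n>1$.
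\end{theorem}

We only need the following consequence, which goes back to Emsalem~\cite{Ems87}.

\begin{corollary}\label{emsalem}
If $W$ is a $\C_p$-subspace of $\C_p^m$ with $W\cap\Q^m=0$, then the $\Q$-dimension of $W\cap\cL^m$ is bounded in terms of $m$.
\end{corollary}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. Let $M$ have as columns $n>m(m-1)$ elements of $W\cap\cL^m$ that are linearly independent
over $\Q$. Its rank is at most $m-1<mn/(m+n)$, so Theorem~\ref{WM} applies. The inequality in that theorem forces $m',n'\ge1$, and
$m'<m$ because no column of $PMQ$ is zero. Hence $n'>n/m$. The $n'$ columns through the block of zeroes are linearly independent over $\Q$
and lie in the intersection of $PW$ with a coordinate subspace of dimension $m-m'$. This intersection has no non-zero rational point, so $n'$,
and with it $n$, is bounded in terms of $m$.
\end{proof}

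By a place of an algebraic extension of $\Q$ we mean an absolute value $|\cdot|_w$ that extends one of the standard
absolute values of $\Q$. If $\fw$ is a place of $\Qbar$ and $\tau:Z\to\Qbar$ an embedding, then $\tau^*\fw$ denotes the place
$x\mapsto|\tau x|_\fw$ of $Z$.

\begin{definition}
Let $T$ be a finite set of embeddings of a field $Z$ into $\Qbar$, and let $\tau_0$ be in $T$. A place $w$ of $Z$
\emph{separates $\tau_0$ in $T$} if there is a place $\fw$ of $\Qbar$ such that $\tau_0^*\fw=w$, and $\tau^*\fw\ne w$ for all other $\tau$ in $T$.
\end{definition}

For $F$ as in Section~\ref{kummer}, we let $T_F$ be the set of restrictions to $Z_F$ of the $\Q_p$-embeddings $F\to\Qpbar$.
These take values in $\Qbar$, and they are distinct because $F=Z_F\Q_p$.

\begin{proposition}\label{transprop}
Let $F$ be a finite extension of $k_v$ inside $\Omega_v$. Assume that for every $\tau_0$ in $T_F$ there are infinitely many places of $Z_F$ that
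lie above $S\cup S_\infty$, split completely in $Z_F'$, and separate $\tau_0$ in $T_F$. Then $F$ is saturated.
\end{proposition}

\begin{proof}
Write $Z=Z_F$, $T=T_F$ and $U=U(Z)$. The subgroup $\Delta_v=\Gal(F'/F)$ of $\Delta$ is the decomposition group of $v$ in $k'/k$.
Let $\delta_1,\dots,\delta_s$ represent $\Delta/\Delta_v$, and let $\Xi$ be the set of embeddings $Z'\to\Qbar$ whose restriction to $Z$ lies in $T$.
Every element of $\Xi$ can be written uniquely as $\sigma\delta_i$ with $\sigma$ a $\Q_p$-embedding of $F'$ into $\Qpbar$.

Suppose that $F$ is not saturated. We first derive a linear relation between logarithms. The maps $\ord$ and $\log$ identify the $p$-adic completion of $F'^\times$,
tensored with $\Q_p$, with $\Q_p\oplus F'$. As $A(F)$ is finitely generated over $\Z_p$, there is a non-zero linear form
\begin{equation*}
 \lambda(x)=a\ord(x)+\sum_{\sigma:F'\to\Qpbar}c_\sigma\log(\sigma x)
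\,,
\end{equation*}
with $a$ in $\Q_p$ and the $c_\sigma$ in $\Qpbar$, that satisfies $\lambda(\delta x)=\omega(\delta)\lambda(x)$ for $\delta$ in $\Delta_v$ and vanishes on the image of $E(Z)$.
For $\xi=\sigma\delta_i$ in $\Xi$ put $c(\xi)=\omega(\delta_i)^{-1}c_\sigma$. Then for all $u$ in $U$ we have
\begin{equation}\label{relation}
 0=s\,\lambda(eu)=\sum_{i=1}^s\omega(\delta_i)^{-1}\lambda(\delta_iu)
 =a\sum_{i=1}^s\omega(\delta_i)^{-1}\ord(\delta_iu)+\sum_{\xi\in\Xi}c(\xi)\log(\xi u)
\,.
\end{equation}
The valuations $\ord\circ\,\delta_i$ belong to the $s$ distinct primes of $k'$ above $v$, so there is a $u$ in $U$ on which exactly one of them is non-zero.
If $c$ were zero then~\eqref{relation} would give $a=0$ as well. Hence $c$ is not zero, and we fix $\tau_0$ in $T$ such that $c$ is not identically zero on
the set $\Xi_0$ of those elements of $\Xi$ that extend $\tau_0$.

Next we turn~\eqref{relation} into a multiplicative relation. For $n:\Xi\to\Z$ and $u$ in $U$ we write
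$u^n=\prod_{\xi\in\Xi}(\xi u)^{n(\xi)}$ in $\Qbar^\times$. We can write $c=\sum_{j=1}^mb_jn_j$ with functions $n_j:\Xi\to\Z$ and
with $b_1,\dots,b_m$ in $\Qpbar$ linearly independent over $\Q$. Let $U_0$ be the subgroup of $U$ on which all $\ord\circ\,\delta_i$ vanish,
so that $U/U_0$ has finite rank. For $u$ in $U_0$ all $u^{n_j}$ are units in $\Qpbar$, and by~\eqref{relation} the vector
$(\log u^{n_1},\dots,\log u^{n_m})$ in $\cL^m$ lies in the hyperplane $\sum_jb_jz_j=0$. This hyperplane has no non-zero rational point, so by Corollary~\ref{emsalem}
these vectors span a finite-dimensional $\Q$-vector space. A unit of $\Qpbar$ with logarithm zero is a root of unity. It follows that for
every $j$ the Abelian group $\{u^{n_j}: u\in U\}$ has finite rank. We choose one of the $n_j$ that is not identically zero on $\Xi_0$, call it $n$,
and put $Y=\{u^n: u\in U\}$.

Finally we contradict the finiteness of the rank of $Y$. For a place $y$ of $Z'$ let $\ell_y:U\to\R$ be the real logarithm of $|\cdot|_y$. This is zero unless
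$y$ lies above $S\cup S_\infty$. The $\ell_y$ for $y$ above $S\cup S_\infty$ are linearly independent. Indeed, by assumption there are infinitely many such $y$,
so any finite number of them induce distinct places on a suitable number field between $k'$ and $Z'$ that has at least one further place above $S\cup S_\infty$,
and Dirichlet's $S$-unit theorem applies. For each place $\fw$ of $\Qbar$, the function
\begin{equation}\label{divisor}
 \sum_{\xi\in\Xi}n(\xi)\,\ell_{\xi^*\fw}
\end{equation}
sends $u$ to the logarithm of $|u^n|_\fw$, so it factors through $Y$. Therefore the functions~\eqref{divisor} span a finite-dimensional real vector space, and
only finitely many $y$ above $S\cup S_\infty$ occur with non-zero coefficient in any of them.

Now let $w$ be a place of $Z$ as in the statement of the proposition, and let $\fw$ be a place of $\Qbar$ showing that $w$ separates $\tau_0$. Because $w$ splits completely in $Z'$,
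the places $\xi^*\fw$ for $\xi$ in $\Xi_0$ are distinct. They lie above $w$, whereas $\xi^*\fw$ does not if $\xi$ is not in $\Xi_0$.
So some place above $w$ occurs in~\eqref{divisor} with non-zero coefficient. There are infinitely many such $w$, and we have reached a contradiction.
\end{proof}

\section{Fields with a complex place}\label{complex}

Throughout this section we assume that $r_2\ge1$. We verify the hypothesis of Proposition~\ref{transprop} when $g_v$ is infinite, and deduce
Theorem~\ref{maintheorem}(2).

Our first lemma is the analogue for $G$ of a theorem of Karrass and Solitar on free groups~\cite{KS57}. The proof is the usual one for groups of positive rank gradient.

\begin{lemma}\label{schreier}
Let $H$ be a finitely generated subgroup of $G$. If $H$ contains a non-trivial subgroup $R$ whose normalizer in $G$ is open, then $H$ is open.
\end{lemma}

\begin{proof}
Replacing $G$ with that normalizer, $k$ with its fixed field, and $H$ with its intersection with the normalizer, we may assume that $R$ is normal in $G$. As $G$ has finite
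cohomological dimension it is torsion-free, so $R$ is infinite. An open normal subgroup $V$ of $G$ is generated by $V\cap H$ together with lifts of generators of
$V/(V\cap R)\simeq VR/R$. By Proposition~\ref{facts}(3) and Schreier's bound for the number of generators of an open subgroup,
\begin{equation*}
 r_2\,[G:V]\le h^1(V)\le h^1(G)\,[G:VR]+h^1(H)\,[H:V\cap H]
\,.
\end{equation*}
Dividing by $[G:V]$ we obtain
\begin{equation*}
 r_2\le\frac{h^1(G)}{[R:V\cap R]}+\frac{h^1(H)}{[G:VH]}
\,.
\end{equation*}
If $H$ had infinite index then the right-hand side would tend to zero as $V$ shrinks.
\end{proof}

For a normal subgroup $\fU$ of $\fG_\Q$ and $c$ in $\fG_\Q$, let $[\fU,c]$ be the subgroup of $\fU$ generated by the elements $[u,c]=ucu^{-1}c^{-1}$ with $u$ in $\fU$.
It is normal in $\fU$ because $[u_1u_2,c]=u_1[u_2,c]u_1^{-1}\,[u_1,c]$.

\begin{lemma}\label{commutator}
Let $c$ in $\fG_\Q$ be the complex conjugation of a place of $\Qbar$ that is complex on $k$, and let $\fU\subseteq\fG_k$ be an open normal subgroup of $\fG_\Q$.
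Then the image of $[\fU,c]$ in $G$ is non-trivial.
\end{lemma}

\begin{proof}
Let $k_0$ be the subfield of $k$ consisting of the elements fixed by $c$, so that $\fG_{k_0}$ is generated by $\fG_k$ and $c$. Suppose that the image is trivial.
Every homomorphism $\fG_k\to\Q_p$ factors through $G$, so its restriction to $\fU$ is invariant under conjugation by $c$. It is also invariant under $\fG_k$, hence under $\fG_{k_0}$.
Since $\Q_p$ is uniquely divisible, this gives
\begin{equation*}
 \Hom(\fG_k,\Q_p)\simeq\Hom(\fU,\Q_p)^{\fG_k}=\Hom(\fU,\Q_p)^{\fG_{k_0}}\simeq\Hom(\fG_{k_0},\Q_p)
\,.
\end{equation*}
However, $r_2(k)>r_2(k_0)$, because $k$ has a complex place above every complex place of $k_0$, and also above at least one real place of $k_0$.
This contradicts Proposition~\ref{facts}(5).
\end{proof}

\begin{proposition}\label{complexprop}
Let $H$ be a finitely generated subgroup of $G$ of infinite index, with fixed field $Z$. Let $T$ be a finite set of embeddings of $Z$ into $\Qbar$, and let $\tau_0$ be in $T$.
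Then infinitely many places of $Z$ above the complex places of $k$ separate $\tau_0$ in $T$.
\end{proposition}

\begin{proof}
The statement is not affected if we compose all elements of $T$ with one automorphism of $\Qbar$, so we may assume that $\tau_0$ is the inclusion.
Fix a place $\fw_0$ of $\Qbar$ above a complex place of $k$, with complex conjugation $c_0$. For $\gamma$ in $\fG_k$ the place $\gamma\fw_0$ lies above the same place of $k$, and its complex conjugation is
$\gamma c_0\gamma^{-1}$. For $\tau\ne\tau_0$ in $T$, the places $\tau^*(\gamma\fw_0)$ and $\tau_0^*(\gamma\fw_0)$ are therefore equal if and only if $\gamma$ lies in the closed set
\begin{equation*}
 X_\tau=\{\gamma\in\fG_k:\ (\gamma c_0\gamma^{-1})|_Z=\tau\}
\,.
\end{equation*}
So if $\gamma$ lies in none of the $X_\tau$, then the restriction of $\gamma\fw_0$ to $Z$ separates $\tau_0$ in $T$.

The group $G$ acts freely on the Archimedean places of $\Omega$. Hence the elements $\gamma$ of $\fG_k$ for which $\gamma\fw_0$ has a given restriction to $Z$ form at most one coset of $\fG_Z$.
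Such a coset is closed, and has empty interior because $H$ has infinite index. If the proposition were false then $\fG_k$ would be the union of finitely many of these cosets
and the finitely many $X_\tau$, so some $X_\tau$ would have non-empty interior. It would then contain $\fU\gamma$ for some $\gamma$ in $\fG_k$ and some
open normal subgroup $\fU\subseteq\fG_k$ of $\fG_\Q$.

Put $c=\gamma c_0\gamma^{-1}$. For every $u$ in $\fU$ the automorphisms $ucu^{-1}$ and $c$ agree on $Z$, so that $[u,c]^{-1}=c\,ucu^{-1}$ lies in $\fG_Z$.
The image $R$ of $[\fU,c]$ in $G$ is thus contained in $H$. It is non-trivial by Lemma~\ref{commutator}, and it is normalized by the image of $\fU$, which is open.
Now Lemma~\ref{schreier} shows that $H$ is open, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maintheorem}]
Parts~(1) and~(3) have been proved already. For part~(2), let $F$ be a finite extension of $k_v$ inside $\Omega_v$. The group $D_F$ is finitely generated as a quotient of $\cG_F$,
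and has infinite index in $G$. Places of $Z_F$ above a complex place of $k$ split completely in $Z_F'$. Hence Proposition~\ref{complexprop}, with $H=D_F$ and $T=T_F$, shows that the hypothesis of
Proposition~\ref{transprop} holds. So every $F$ is saturated, and we conclude by Proposition~\ref{satprop}. The last statement of the theorem combines parts~(2) and~(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
Part~(1) is immediate from~\eqref{criterion}. In part~(2) we have $r_2<d\le2r_2<pr_2$, so that~\eqref{criterion} holds if and only if $g_v>1$.
This is the case precisely when $D$ lies in a maximal subgroup of $G$, and those are the open normal subgroups of index $p$.
\end{proof}

\section{The rational numbers}\label{rational}

In this section $k=\Q$ and $v=p$, and we prove Theorem~\ref{Qtheorem}. The group $\cG$ is now free of rank~$2$.

\begin{notation}
We call a prime of a subfield of $\Omega$ \emph{tame} if it lies above a prime number in $S$ that is congruent to $1$ modulo $p$. Apart from the primes above $p$, only those can ramify in $\Omega/\Q$.
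For a number field $L\subset\Omega$ we let $t(L)$ be its number of tame primes. We denote by $\Q_\infty$ the cyclotomic $\Z_p$-extension of $\Q$ and by $\Q^{(n)}$ its subfield of degree $p^n$, and put
$\Gamma=\Gal(\Q_\infty/\Q)$, $H=\Gal(\Omega/\Q_\infty)$, $H_L=H\cap G_L$, and $D_\infty=H\cap D$. Finally, $Z$ is the fixed field of $D$ in $\Omega$.
\end{notation}

As $p$ is totally ramified in $\Q_\infty$, we have $D/D_\infty=\Gamma$. Parts~(2),~(3) and~(4) of Proposition~\ref{facts} give
\begin{equation}\label{h1bound}
 h^1(G_L)=1+h^2(G_L)\ge1+t(L)
\end{equation}
for every number field $L\subset\Omega$. The next lemma is well known.

\begin{lemma}\label{freelemma}
For $L=\Q^{(n)}$ equality holds in~\eqref{h1bound}, and $H^2(G_L)\simeq\bigoplus_{w\text{ tame}}H^2(\cG_{L_w})$. The group $H$ is a free pro-$p$ group, and its rank
is at most the (finite) number of tame primes of $\Q_\infty$.
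\end{lemma}

\begin{proof}
By the Kronecker--Weber theorem the Galois group of $\Q_{\{p\}}(p)/\Q$ has Abelianization $\Z_p$, so it is procyclic and $\Q_{\{p\}}(p)=\Q_\infty$. Hence $H$ is generated by the inertia groups
of the tame primes of $\Omega$, which are procyclic. In a pro-$p$ group one generator from each conjugacy class suffices. So $H$ is generated by one element for each tame prime of $\Q_\infty$, and
$G_L$ by $1+t(L)$ elements. This gives equality in~\eqref{h1bound}, and the surjection in Proposition~\ref{facts}(4) for the set of tame primes is an isomorphism. The local degrees of the tame primes in $\Q^{(n)}$ are unbounded,
so $H^2(H)=\varinjlim_nH^2(G_{\Q^{(n)}})=0$ by Proposition~\ref{facts}(2), and $H$ is free.
\end{proof}

\begin{lemma}\label{infgen}
If $D_\infty$ is not finitely generated, then $\Omega$ realizes $\Q_p(p)$.
\end{lemma}

\begin{proof}
Let $\cG_\infty$ be the kernel of $\cG\to\Gamma$, so that it suffices to show that the surjection $\cG_\infty\to D_\infty$ is injective. As $\cG$ is generated by two elements, $\cG_\infty^{\ab}/p$ is a cyclic module over
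$\F_p[[\Gamma]]$. This ring is a power series ring in one variable over $\F_p$, so every proper quotient of a cyclic module is finite. Because $D_\infty^{\ab}/p$ is infinite, $\cG_\infty\to D_\infty$ induces a bijection on $H^1$.
Moreover, $H^2(D_\infty)=0$ since $D_\infty$ is a subgroup of the free pro-$p$ group $H$. So the map is an isomorphism.
\end{proof}

The decomposition group of a tame prime in any $G_L$ is the product of two procyclic subgroups, namely its inertia group and the group generated by a Frobenius element. We shall apply the following observation to such groups.

\begin{lemma}\label{orbits}
Let $B$ be a pro-$p$ group that is the product of two procyclic subgroups, and let it act continuously on $\Z_p^r$ by affine transformations, where $r\ge3$. Then every orbit has Haar measure zero.
\end{lemma}

\begin{proof}
The affine group of $(\Z/p^n\Z)^r$ embeds into $\GL_{r+1}(\Z/p^n\Z)$, in which an element of $p$-power order has order at most $p^{n+r}$. So an orbit meets at most $p^{2n+2r}$ of the $p^{rn}$ residue classes modulo $p^n$.
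\end{proof}

\begin{lemma}\label{manyprimes}
Assume that $H$ has rank at least $2$, that $D$ is not open in $G$, and that $D_\infty$ is finitely generated. Then $Z$ has infinitely many tame primes.
\end{lemma}

\begin{proof}
For a number field $L\subset Z$ we have $G_L=H_LD$ and $[H:H_L]=[L:\Q]$. By Schreier's formula $H_L$ is free of rank greater than $[L:\Q]$. As $Z/\Q$ is infinite,
we can choose $L$ in such a way that the maximal torsion-free quotient $X$ of $H_L/D_\infty[H_L,H_L]$ has $\Z_p$-rank at least~$3$. The kernel of $H_L\to X$ is normalized by $H_L$ and by $D$, and
the quotient of $G_L$ by it is $X\rtimes\Gamma$, with $\Gamma$ the image of $D$. Thus $G_L$ acts transitively on $X$ by affine transformations, and $D$ fixes~$0$.

Since $H$ is non-trivial, $\Omega$ has a tame prime. Its decomposition group $B$ in $G_L$ has infinitely many orbits on $X$ by Lemma~\ref{orbits}. So $B\backslash G_L/D$ is infinite, and this set is
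in bijection with the primes of $Z$ above a tame prime of $L$.
\end{proof}

\begin{proposition}\label{fourprimes}
If $Z$ has at least four tame primes, then $\Omega$ realizes $\Q_p(p)$.
\end{proposition}

\begin{proof}
We first show that $D$ has infinitely many free orbits on the set of tame primes of $\Omega$.

Choose a number field $L\subseteq Z$ with $t(L)\ge4$. The classes $c_w$ of Lemma~\ref{kummerlemma}(2), for the tame primes $w$ of $L$, span a free $\Z_p$-submodule of $H^1(G_L,\tw)$ of rank $t(L)$, and
each of its non-zero elements is non-zero on some tame inertia group. On the other hand, $H^1(\cG,\tw)\simeq A(\Q_p)$ has rank~$1$, because $\omega$ occurs exactly once in $\Q_p\oplus\Q_p(\mu_p)$.
So this submodule contains three linearly independent classes that restrict to zero on $\cG$. We represent them by cocycles $f_1,f_2,f_3$ that vanish on $D$, put $f=(f_1,f_2,f_3)$, and let $G_L$ act on $\Z_p^3$ by
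\begin{equation*}
 g\cdot x=\kappa(g)x+f(g)
\,.
\end{equation*}
Then $D$ fixes $0$. The restriction of $f$ to $H_L$ is a homomorphism, and no non-trivial linear combination of the $f_i$ vanishes on all tame inertia groups. Therefore $f(H_L)$ is an open subgroup
of $\Z_p^3$, and it is contained in the orbit of $0$.

Let $\overline w$ be a tame prime of $\Omega$ such that $f$ is non-zero on its inertia group $I$ in $G_L$. Then $f$ is injective on the procyclic group $I$, and $f(I)$ spans a line $W$ in $\Q_p^3$.
Let $B$ be the decomposition group of $\overline w$ in $G_L$, and $\varphi$ a Frobenius element in $B$. As $\kappa(\varphi)\ne1$, the kernel of $\kappa$ on $B$ is $I$, and $\varphi$ has a fixed point $x_0$ in $\Q_p^3$.
The group $B$ acts on $\Q_p^3/W$ by homotheties with centre $x_0$ and ratio $\kappa$. So an element of $B$ that fixes a point outside $x_0+W$ lies in $I$. It then acts as a translation, hence is trivial.
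The line $x_0+W$ and all orbits of $B$ have measure zero by Lemma~\ref{orbits}. We can therefore find $g_1,g_2,\dots$ in $G_L$ such that the points $g_i\cdot0$ lie in distinct free orbits of $B$.

Put $\overline w_i=g_i^{-1}\overline w$. If $\sigma$ in $D$ maps $\overline w_i$ to $\overline w_j$, then $g_j\sigma g_i^{-1}$ lies in $B$ and maps $g_i\cdot0$ to $g_j\cdot0$, so that $i=j$ and $\sigma=1$.
Thus the $\overline w_i$ lie in distinct free orbits of $D$, as claimed.

Now let $F$ be a finite extension of $\Q_p$ inside $\Omega_v$. Since $k_v=\Q_p$, the set $T_F$ consists of the restrictions $\sigma|_{Z_F}$ with $\sigma$ in $D/D_F$. Let $\fw_i$ be a place of $\Qbar$ above $\overline w_i$.
The places of $Z_F$ are the $D_F$-orbits of places of $\Omega$, and $(\sigma|_{Z_F})^*\fw_i$ corresponds to $D_F\sigma^{-1}\overline w_i$. By what we just proved, these places are distinct for distinct pairs $(\sigma D_F,i)$.
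They lie above $S$, and split completely in $Z_F'$ because they are tame. So $F$ is saturated by Proposition~\ref{transprop}, and Proposition~\ref{satprop} finishes the proof.
\end{proof}

Combining Lemmas~\ref{infgen} and~\ref{manyprimes} with Proposition~\ref{fourprimes} we obtain the following.

\begin{corollary}\label{Qcor}
If $h^2(G_L)\ge2$ for some number field $L\subseteq Z$, then $D$ is not open in $G$, and $\Omega$ realizes $\Q_p(p)$.
\end{corollary}

\begin{proof}
Suppose that $D$ is open. The corestriction $H^2(D)\to H^2(G_L)$ is surjective because $G_L$ has cohomological dimension $2$, so $h^1(D)\ge3$ by~\eqref{h1bound}.
This is impossible for a quotient of $\cG$. Hence $D$ is not open. Also, $h^1(G_L)\ge3$ implies that $H_L$ is not procyclic, so $H$ has rank at least~$2$.
Now either Lemma~\ref{infgen} applies, or Lemma~\ref{manyprimes} and Proposition~\ref{fourprimes} do.
\end{proof}

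\begin{proof}[Proof of Theorem~\ref{Qtheorem}]
If $t(\Q)=0$ then $G\simeq\Z_p$, and~\eqref{localmap} is not injective. If $t(\Q)\ge2$ then it is injective by~\eqref{h1bound} and Corollary~\ref{Qcor} with $L=\Q$.
So assume that $S$ contains exactly one prime $q$ that is congruent to $1$ modulo $p$, and let $L$ be the subfield of $\Q(\mu_q)$ of degree $p$. By Lemma~\ref{freelemma}, $H^1(G)$ has a basis $\chi,\psi$
consisting of characters that cut out $L$ and $\Q^{(1)}$ respectively, and $H^2(G)\simeq H^2(\cG_{\Q_q})$ has dimension~$1$.

If $q\not\equiv1$ modulo $p^2$, then $q$ is inert in $\Q_\infty$, and $H$ is procyclic by Lemma~\ref{freelemma}. Then $G$ is solvable, so it cannot contain $\cG$.
If $p^{(q-1)/p}\not\equiv1$ modulo $q$, then $p$ is inert in $L$ and ramified in $\Q^{(1)}$. So $H^1(G)\to H^1(D)$ is injective and $D=G$. Since $h^2(G)=1$, this group is not free, and again~\eqref{localmap} is not injective.

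Finally, assume that both congruences in~(2) hold. Then $p$ splits in $L$, so $L\subseteq Z$. Also $q$ splits in $\Q^{(1)}$, so $\psi$ restricts to zero on $\cG_{\Q_q}$, and $\chi\cup\psi=0$ in $H^2(G)$.
As $p$ is odd we have $\chi\cup\chi=0$ as well. The $G$-module $\F_p[G/G_L]$ has a two-dimensional quotient $M$, which is an extension of $\F_p$ by $\F_p$ whose
connecting map $H^1(G)\to H^2(G)$ is a multiple of the cup product with $\chi$. This map is zero and $G$ has cohomological dimension~$2$, so Shapiro's lemma gives
\begin{equation*}
 h^2(G_L)=\dim H^2(G,\F_p[G/G_L])\ge\dim H^2(G,M)=2
\,.
\end{equation*}
Hence $\Omega$ realizes $\Q_p(p)$ by Corollary~\ref{Qcor}.
\end{proof}

\section{Examples}\label{examples}

\begin{example}
Let $k$ be imaginary quadratic, and let $S$ consist of the primes above $p$. If $p$ splits in $k$, then $k_S(p)$ realizes $\Q_p(p)$ at both primes by Corollary~\ref{maincor}(1).
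If there is only one prime $v$ above $p$, then its ideal class has order at most~$2$, so the cyclic extensions of degree $p$ that are unramified outside $v$ and in which $v$ splits are exactly the unramified ones.
By Corollary~\ref{maincor}(2), $k_S(p)$ then realizes $k_v(p)$ if and only if $p$ divides the class number of $k$. This is the case for $k=\Q(\sqrt{-31})$ and $p=3$.
\end{example}

\begin{example}
Take $k=\Q$ and $p=3$. By Theorem~\ref{Qtheorem}, every finite Galois $3$-extension of $\Q_3$ is contained in a completion of a finite Galois $3$-extension of $\Q$ that is unramified outside $\{3,7,13\}$.
The same holds for $\{3,73\}$, since $73\equiv1$ modulo $9$ and $3^6\equiv-1$ modulo $73$. It fails for $\{3,q\}$ with $q<73$, because $3^6\equiv7$ modulo $19$ and $3^{12}\equiv10$ modulo $37$.
\end{example}

Our last example shows that the hypothesis $r_2\ge1$ in Theorem~\ref{maintheorem}(2) cannot be omitted.

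\begin{example}\label{realexample}
Let $p=3$, $k=\Q(\sqrt2)$ and $S_0=\{3,13,19\}$. These three primes are inert in $k$. We let $S$ be the set of primes of $k$ above them, and $v$ the prime above $3$. We claim that $k_S(3)=k\,\Q_{S_0}(3)$.

Since $k$ has class number $1$, the group $G^{\ab}$ is the quotient of the pro-$3$ part of $\prod_{w\in S}\mathcal O_w^\times$ by the closure of the global units. Consider the minus part for the action of $\Gal(k/\Q)$.
The primes above $13$ and $19$ do not contribute to it, because $3$ divides neither $14$ nor $20$. The logarithm identifies the contribution of $v$ with $3\sqrt2\,\Z_3$. The unit
$-(1+\sqrt2)^4=1-(18+12\sqrt2)$ has norm $1$, and its logarithm has valuation $1$, so it generates this contribution. Hence the minus part of $G^{\ab}$ is trivial.
An element of order $2$ in $\Gal(k_S(3)/\Q)$ therefore acts trivially on $G^{\ab}$, and so on the pro-$3$ group $G$. It follows that $\Gal(k_S(3)/\Q)\simeq G\times\Z/2\Z$.
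The fixed field of the second factor is a pro-$3$ extension of $\Q$ that is unramified outside $S_0$, and the claim follows.

Under the resulting isomorphism $G\simeq\Gal(\Q_{S_0}(3)/\Q)$ the group $D_v$ corresponds to a decomposition group at~$3$. So it is generated by two elements, and it has infinite index by~\eqref{h1bound} and Corollary~\ref{Qcor}.
But $\Gal(k_v(3)/k_v)$ is free of rank~$3$. Thus $g_v$ is infinite, and yet $k_S(3)$ does not realize $k_v(3)$.
\end{example}

\end{document}
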